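\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bM}{\mathbb M}
\newcommand{\Gs}{\mathbf G}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm d}

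\begin{document}
\title{Exact alignment of diblock copolymers by an electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a diblock copolymer, possibly mixed with a solvent, placed between two electrodes. The Ohta--Kawasaki energy with Flory--Huggins entropy is coupled to the Maxwell equation through a concentration-dependent permittivity. We prove that above a threshold field, which depends on the material but not on the thickness or the cross-section of the sample, every global minimizer is exactly invariant in the direction of the field. For a melt this holds at every composition and temperature. We obtain the same conclusion for the sharp interface model, together with a scaling law for the threshold. At small volume fractions its minimizers in weak fields are not aligned, so the transition occurs at a field that is bounded above and below independently of the volume. Finally, every solution of the associated Cahn--Hilliard--Oono system aligns exponentially fast once the field exceeds an explicit multiple of the thickness, and this linear dependence is optimal.
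\end{abstract}
\maketitle

\section{Introduction}
The two blocks of a diblock copolymer repel each other but cannot come apart. They therefore segregate on a mesoscopic scale, into lamellae, cylinders, spheres or networks according to the composition. The diffuse interface description of this process goes back to Cahn and Hilliard \cite{CH} and to Ohta and Kawasaki \cite{OK}. The patterns have no preferred orientation, and a standard way of imposing one is to put the sample in a capacitor. Experiments show that lamellae and cylinders turn parallel to the field \cite{Morkved,Thurn} and that a strong field converts spheres into cylinders \cite{Xu}. These effects have been studied by perturbation theory, by linear stability analysis and numerically, see \cite{Amundson,LSA,OG} and the review \cite{Tsori}. On the analytical side, Abels, Di Primio and Garcke \cite{ADG} investigated the model of Shen and Wang \cite{SW} for a copolymer and a solvent in an electric field. They established existence of weak solutions and, under further hypotheses, uniqueness, regularization and convergence to a stationary state. Their results leave open what this state looks like and whether the field aligns it. To our knowledge, no theorem on alignment is available for such models, and our aim is to provide one that does not deteriorate with the size of the sample.

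Let us describe the model. Let $d\in\{2,3\}$ and $\Omega=\omega\times(0,H)$, where $\omega\subset\R^{d-1}$ is a bounded Lipschitz domain, and write points of $\Omega$ as $(x,z)$. The mixture has $N\ge2$ components, with concentrations $c=(c_1,\dots,c_N)$ that sum to one and have prescribed mean $m$. The case $N=2$ is the diblock melt, and $N=3$ is the system in \cite{ADG}. The energy consists of two parts.
\begin{enumerate}[(i)]
\item \textbf{Energy of the mixture.} On a domain $D$ we set
\[
\cE_0(c;D):=\int_D \frac12\Gamma\nabla c:\nabla c+W(c)+\frac12\bA\nabla\cN(c-m):\nabla\cN(c-m),\qquad W(s):=\sum_{i=1}^N\theta_is_i\log s_i+I(s).
\]
Here $\Gamma=\operatorname{diag}(\gamma_i)$, the function $I$ describes local interactions, $\bA$ collects the long-range coefficients, and $\cN$ is the inverse of $-\Delta$ with Neumann conditions.
\item \textbf{Electrostatic energy.} The faces $z=0$ and $z=H$ are electrodes at voltage difference $EH$, and the lateral wall is insulating. If $\epsilon(c)$ is the permittivity, the stored energy is
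\[
\cW(c):=\min_{\Phi\in\mathcal V_0}\frac12\int_\Omega\epsilon(c)|Ee_d-\nabla\Phi|^2,\qquad \mathcal V_0:=\{\Phi\in H^1(\Omega):\Phi=0\text{ on }\omega\times\{0,H\}\}.
\]
\end{enumerate}
When the voltage is kept fixed, the work of the source has to be included, and the relevant potential is $\cE^-:=\cE_0(\cdot;\Omega)-\cW$ \cite[Chapter II]{LL}. The functional in \cite{SW,ADG} has the other sign, $\cE^+:=\cE_0(\cdot;\Omega)+\cW$, and in \cite{ADG} the potential $\Phi$ vanishes on the lateral wall too. We treat both signs. They lead to opposite orientations, and $\cE^-$ gives the one seen in experiments. Its gradient flow is
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tc=\div(\bM\nabla w),\\
w=\mathbf P\big[-\Gamma\Delta c+DW(c)-\tfrac12D\epsilon(c)|Ee_d-\nabla\Phi|^2\big]+\bA\cN(c-m),\\
\div\big(\epsilon(c)(Ee_d-\nabla\Phi)\big)=0,
\end{cases}
\end{equation}
with Neumann conditions for $c$ and $w$ and the above conditions for $\Phi$. Here $\bM$ is the mobility and $\mathbf P$ projects onto vectors with zero sum.

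Global minimizers in large domains are hard to describe even without a field. Known results include uniform distribution of the energy \cite{ACO}, minimality via the second variation \cite{AFM}, and one-dimensionality in thin strips \cite{MS} or for other kernels \cite{DR}. Recently Reggiani \cite{Reg} proved that lamellae minimize the sharp interface energy with symmetric phases, in domains compatible with their optimal width. Our results apply at all compositions and use no information on the shape of the minimizers.

The difficulty comes from long waves. For a wave vector $(k,k_z)$, the two nonlocal terms together behave like $(1+\beta k_z^2)/(|k|^2+k_z^2)$ with $\beta\sim E^2$. This symbol \emph{decreases} in $|k_z|$ when $|k|^2<1/\beta$. However strong the field, a large sample can therefore lower its nonlocal energy by exchanging material between horizontal slices, and a direct comparison with the slices fails. We show that this gain is controlled by the variation of a suitable potential from slice to slice, and that the potential depends on the pattern in a Lipschitz way, uniformly in $\omega$. For diffuse interfaces, the potential comes from one step of convex--concave splitting on each slice. For sharp interfaces, it comes from an auxiliary system of weakly coupled planar layers.

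Several ingredients are borrowed. The splitting is that of \cite{ES}, used in the spirit of Toland duality \cite{Toland}. Comparison with slices is central in \cite{DR}, and volume-independent estimates for minimizers originate in \cite{ACO}. Lemma \ref{lem:el} is a quantitative form of the Wiener bounds \cite{Milton}, and the comparison of a solution with its average in Section \ref{sec:dyn} follows an idea of \cite{CHS}.

\medskip\noindent\textbf{Plan of the paper.} Notation, assumptions and results are collected in Section \ref{sec:prel}. Ground states of the diffuse and of the sharp interface model are treated in Sections \ref{sec:diff} and \ref{sec:sharp}. Section \ref{sec:dyn} deals with the evolution, and Section \ref{sec:opt} with the optimality of the results. Appendix \ref{app} analyzes the convex problem used in Section \ref{sec:diff}.

\section{Preliminaries and main results}\label{sec:prel}
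\subsection{Notation and functional setting.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$, and $\|\cdot\|_{-1}$ for the dual of the full $H^1$-norm. An overline denotes the mean value. Let $\Sigma:=\{s\in\R^N:\sum_is_i=1\}$, let $T\Sigma$ be its tangent space, and let $\Gs:=\Sigma\cap[0,1]^N$ be the Gibbs simplex. For a bounded Lipschitz domain $D$ we put
\[
\cA(D):=\{c\in H^1(D;\Gs):\overline c=m\},\qquad e(D):=\min_{\cA(D)}\cE_0(\cdot;D).
\]
The minimum exists by the direct method. A \emph{ground state} is a global minimizer. A function on $\Omega$ is \emph{aligned} if it does not depend on $z$.

On a product $\omega_1\times\omega_2$, let $0=a_0<a_1\le\dots$ and $0=b_0<b_1\le\dots$ be the Neumann eigenvalues of $-\Delta$ on $\omega_1$ and on $\omega_2$. Let $g_{jk}$ be the coefficients of $g\in L^2$ in the orthonormal basis of products of eigenfunctions. We define
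\[
X_{\omega_2}(g):=\sum_{j\ge0,\,k\ge1}\frac{b_k}{a_j+b_k}\,g_{jk}^2 ,
\]
which vanishes exactly when $g$ does not depend on the variable in $\omega_2$. On $\Omega=\omega\times(0,H)$ we write $X:=X_{(0,H)}$, and $X_\omega$ for the form obtained by exchanging the two factors. The same notation is used when $\omega$ is a flat torus.

\subsection{Basic assumptions.}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The constants $\gamma_i$ and $\theta_i$ are positive, $I\in C^2(\R^N)$, and $m\in\Sigma$ has positive components.
\item\label{A2} $\bA$ and $\bM$ are constant, symmetric, positive definite operators on $T\Sigma$.
\item\label{A3} The permittivities $\epsilon_1,\dots,\epsilon_N>0$ of the components are not all equal. In connection with $\cE^-$ we take $\epsilon(s)=\sum_i\epsilon_is_i$ and $\ell:=\mathbf P(\epsilon_1,\dots,\epsilon_N)$. In connection with $\cE^+$ we take $\epsilon(s)^{-1}=\sum_is_i/\epsilon_i$ and $\ell:=\mathbf P(\epsilon_1^{-1},\dots,\epsilon_N^{-1})$.
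\item\label{A4} There are $\lambda,\kappa>0$ such that
\[
U(s):=W(s)+\frac\lambda2\big(\ell\cdot(s-m)\big)^2
\]
satisfies $D^2U(s)\zeta\cdot\zeta\ge\kappa|\zeta|^2$ for all $\zeta\in T\Sigma$ and all $s$ in the relative interior of $\Gs$.
\end{enumerate}
We denote by $\gamma_*,\theta_*,\epsilon_*,m_*$ the smallest and by $\gamma^*,\theta^*,\epsilon^*$ the largest of the corresponding numbers. The extreme eigenvalues of $\bA$ are $\alpha_*,\alpha^*$, and the smallest eigenvalue of $\bM$ is $M_*$. A \emph{material constant} depends only on the data in \ref{A1}--\ref{A4}, and not on $\omega$, $H$ or $E$.

\begin{remark}
For a melt, \ref{A4} always holds, because $T\Sigma$ is a line and $\ell\neq0$. For $N\ge3$ it asks for convexity in the directions that the field does not see. For example, take blocks $1,2$, a neutral solvent $3$, and $I(s)=\chi s_1s_2$ with any $\chi>0$. If $\epsilon_3$ lies strictly between $\epsilon_1$ and $\epsilon_2$, then $\ell\cdot\zeta=a\zeta_1-b\zeta_2$ with $ab>0$, and \ref{A4} holds with $\lambda=\chi/(2ab)$ and $\kappa=\theta_*$. Affine permittivity is also the setting of the long-time analysis in \cite{ADG}. No smallness of the dielectric contrast is assumed.
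\end{remark}

\subsection{Main results.} Our first theorem says that a finite field aligns the ground states exactly.

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A4}. There is a material constant $E_c$ such that, for every $\omega$, every $H>0$ and every $|E|\ge E_c$,
\begin{equation}\label{eq:main}
\cE^-(c)\ge He(\omega)-\frac12\epsilon(m)E^2|\Omega|+\frac{\gamma_*}4\|\partial_zc\|^2\qquad\forall\,c\in\cA(\Omega).
\end{equation}
The ground states of $\cE^-$ are exactly the functions $c(x,z)=\phi(x)$, where $\phi$ minimizes the field-free energy $\cE_0(\cdot;\omega)$ in $\cA(\omega)$.
\end{thm}
In particular, spheres and gyroids cannot be ground states above $E_c$, and neither can aligned patterns with a defect that breaks the invariance in $z$. With the sign used in \cite{SW,ADG}, one obtains layers normal to the field.

\begin{thm}\label{thm:plus}
Assume \ref{A1}--\ref{A4}. There is a material constant $E_c^+$ such that, for every $\omega$, every $H>0$ and every $|E|\ge E_c^+$, the ground states of $\cE^+$ are exactly the functions $c(x,z)=\phi(z)$, where $\phi$ minimizes $\cE_0(\cdot;(0,H))$ in $\cA((0,H))$.
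\end{thm}

The constant $E_c$ given by our proof degenerates when the interfaces become thin, so the strongly segregated melt needs a separate argument. Let $d=3$, $\omega=\R^2/L\mathbb Z^2$ and $m\in(0,1)$. For $\chi\in BV(D;\{0,1\})$ with mean $m$, and constants $\sigma,\alpha>0$, set
\[
\cE_s(\chi;D):=\sigma\Per(\chi;D)+\frac\alpha2\int_D|\nabla\cN(\chi-m)|^2 .
\]
Let $\cE_s^-:=\cE_s(\cdot;\Omega)-\cW$, where the permittivity is $\epsilon_1\chi+\epsilon_2(1-\chi)$ with $\epsilon_1\ne\epsilon_2$.

\begin{thm}\label{thm:sharp}
For every $m\in(0,1)$ there is $K=K(m)$ with the following property. If $H>0$, $L\ge K(\sigma/\alpha)^{1/3}$ and
\[
\frac{(\epsilon_1-\epsilon_2)^2}{\epsilon^*}\,E^2\ge K\sigma^{2/3}\alpha^{1/3},
\]
then the ground states of $\cE^-_s$ are exactly the functions $\chi(x,z)=\psi(x)$, where $\psi$ minimizes $\cE_s(\cdot;\omega)$.
\end{thm}

We turn to the evolution. Let $\mathcal H$ be the space of elements of $H^1(\Omega;T\Sigma)^*$ that annihilate constants, with scalar product $(f,g)_*:=\int_\Omega\bM^{-1}\nabla\cN f:\nabla\cN g$.

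\begin{defin}\label{def:sol}
For $c\in\cA(\Omega)$ and $\xi\in\mathcal H$ we write $\xi\in\partial\cE^-(c)$ if, for some $C$,
\[
\cE^-(\phi)\ge\cE^-(c)+(\xi,\phi-c)_*-C\|\phi-c\|_*^2\qquad\forall\,\phi\in\cA(\Omega).
\]
A \emph{solution} of \eqref{eq:pde} is a curve $c$ in $\cA(\Omega)$ with $c-m\in H^1_{\rm loc}([0,\infty);\mathcal H)$ and $-\partial_tc\in\partial\cE^-(c)$ for almost every $t$.
\end{defin}
A weak solution defined as in \cite{ADG}, with the present sign and boundary conditions, is a solution in this sense. To see this, test the equation for $w$ with $\phi-c$ and use the convexity of $U$ and of $-\cW$ (Lemma \ref{lem:el}). We write $\langle c\rangle$ for the average of $c$ with respect to $z$, and $c^\sharp:=c-\langle c\rangle$.

\begin{thm}\label{thm:dyn}
Assume \ref{A1}--\ref{A4}. For every $E$ and every $c_0\in\cA(\Omega)$, system \eqref{eq:pde} has a unique solution with $c(0)=c_0$. If
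\begin{equation}\label{eq:Edyn}
|E|\ge\frac{\lambda|\ell|}{\pi}\sqrt{\frac{\epsilon^*}{\gamma_*}}\;H,
\end{equation}
then, for every $\omega$ and all $t\ge0$,
\[
\|c^\sharp(t)\|_*^2+\gamma_*\int_t^\infty\|\nabla c^\sharp\|^2\le 2e^{-2\alpha_*M_*t}\|c_0^\sharp\|_*^2 .
\]
In particular, every stationary solution is aligned.
\end{thm}

The last result shows that the thresholds above are really needed.

\begin{prop}\label{prop:opt}
Let $d=3$.
\begin{enumerate}[(i)]
\item For every $k_0>0$ there is $m_0>0$ with the following property. If $m\le m_0$, $H=L\ge(\sigma/(\alpha m))^{1/3}$ and $(\epsilon_1-\epsilon_2)^2E^2\le k_0\epsilon_*\sigma^{2/3}\alpha^{1/3}$, then no ground state of $\cE_s^-$ is aligned.
\item Assume \ref{A1}--\ref{A3}, and suppose that some $\zeta\in T\Sigma$ satisfies
\[
D^2W(m)\zeta\cdot\zeta+2\sqrt{(\Gamma\zeta\cdot\zeta)(\bA\zeta\cdot\zeta)}+\epsilon_*^{-1}E^2(\ell\cdot\zeta)^2<0 .
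\]
Then there is a cylinder $\Omega$, independent of $E$, in which no ground state of $\cE^-$ is aligned.
\item There are a melt, a cross-section $\omega$ and a constant $C$ such that \eqref{eq:pde} has a stationary solution that is not aligned whenever $H\ge C(1+|E|)$.
\end{enumerate}
\end{prop}

\begin{remark}
By (i) and Theorem \ref{thm:sharp}, at small volume fractions the ground states of large samples pass from non-aligned to aligned at a field of order $(\sigma^2\alpha)^{1/6}$, uniformly in the volume. Part (ii) with $\ell\cdot\zeta=0$ shows that \ref{A4} cannot be dropped. Part (iii) shows that the thickness cannot be removed from \eqref{eq:Edyn}, in contrast with Theorem \ref{thm:main}. We do not identify the planar minimizers, our constants are not sharp, and degenerate matrices $\bA$ are not covered.
\end{remark}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:plus}}\label{sec:diff}
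\subsection{The electrostatic energy.} In the next lemma $\omega$ may also be a torus.

\begin{lem}\label{lem:el}
Let $c:\Omega\to\Gs$ be measurable with mean $m$, and let $u:=\ell\cdot(c-m)$.
\begin{enumerate}[(i)]
\item If $\epsilon$ is affine, then $\cG(c):=\frac12\epsilon(m)E^2|\Omega|-\cW(c)$ is convex and lower semicontinuous in $L^2$, and
\[
\frac{E^2}{2\epsilon^*}X(u)\le\cG(c)\le\frac{E^2}{2\epsilon_*}X(u).
\]
\item If $1/\epsilon$ is affine, then $\cW(c)\ge\frac12\epsilon(m)E^2|\Omega|+\frac12\epsilon_*^3E^2X_\omega(u)$, with equality if $c$ depends only on $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\R^d)$ onto $\nabla\mathcal V_0$. The products of the eigenfunctions of $\omega$ with $\sin(k\pi z/H)$, $k\geq1$, form an orthogonal basis of $\mathcal V_0$. Hence
\[
\Pi e_d=0,\qquad\|\Pi(ue_d)\|^2=X(u),\qquad\|(1-\Pi)(ue_d)\|^2=\|u\|^2-X(u)=X_\omega(u).
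\]
In case (i) we have $\epsilon(c)=\epsilon(m)+u$, and expanding the square gives
\[
\cG(c)=\max_{\Phi\in\mathcal V_0}\int_\Omega Eu\,\partial_z\Phi-\frac12\epsilon(c)|\nabla\Phi|^2 .
\]
This is a supremum of affine functions of $c$, which are continuous in $L^2$ on $\Gs$-valued maps. The two bounds follow on replacing $\epsilon(c)$ by $\epsilon^*$ and by $\epsilon_*$.

In case (ii) we have $1/\epsilon(c)=1/\epsilon(m)+u$. Let $J_0:=\epsilon(m)E$, $B:=-\epsilon_*J_0(1-\Pi)(ue_d)$ and $J:=J_0e_d+B$. Then $J\perp\nabla\mathcal V_0$ and $\int B_d=0$. Integrating the inequality $\frac12\epsilon|F|^2\ge J\cdot F-|J|^2/(2\epsilon)$ with $F=Ee_d-\nabla\Phi$, we get
\[
\cW(c)\ge\frac12\epsilon(m)E^2|\Omega|-J_0\int_\Omega uB_d-\frac{\|B\|^2}{2\epsilon_*}=\frac12\epsilon(m)E^2|\Omega|+\frac{\epsilon_*J_0^2}2X_\omega(u).
\]
If $c=c(z)$, equality is attained by the function $\Phi\in\mathcal V_0$ with $E-\Phi'=J_0/\epsilon(c)$.
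\end{proof}

\subsection{Dimension reduction.} Both theorems rest on the following inequality.

\begin{prop}\label{prop:key}
There is a material constant $\beta$ such that, for all bounded Lipschitz domains $\omega_1,\omega_2$ and all $c\in\cA(\omega_1\times\omega_2)$,
\[
\cE_0(c;\omega_1\times\omega_2)+\beta X_{\omega_2}(\ell\cdot c)\ge|\omega_2|\,e(\omega_1)+\frac{\gamma_*}4\|\nabla_yc\|^2,
\]
where $(x,y)$ denotes a point of $\omega_1\times\omega_2$.
\end{prop}
\begin{proof}
Set $u:=\ell\cdot(c-m)$ and $\tau:=\min\{1,2\gamma_*/(\lambda|\ell|^2)\}$. Let $q:=(1-\tau\Delta_y)^{-1}u$, with Neumann conditions on $\partial\omega_2$. By the maximum principle, $|q|\le2|\ell|$. For almost every $y$ we apply Proposition \ref{prop:aux} on $\omega_1$, with $p:=\lambda q(\cdot,y)\ell$ and $B:=2\lambda|\ell|^2$. It yields $\psi(\cdot,y)\in\cA(\omega_1)$ and $V(\cdot,y)$ such that
\begin{equation}\label{eq:slice}
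\mathbf P\big[-\Gamma\Delta_x\psi+DU(\psi)\big]+\bA V=p,\qquad-\Delta_xV=\psi-m,
\end{equation}
with Neumann conditions. The Lipschitz estimate \eqref{eq:lip}, applied to difference quotients in $y$, shows that $V\in H^1(\omega_1\times\omega_2)$ and
\begin{equation}\label{eq:Vy}
\|\nabla_yV\|^2\le(K_B\lambda|\ell|)^2\sum_{j,k}\frac{b_k\,u_{jk}^2}{(1+a_j)(1+\tau b_k)^2}\le\frac{(K_B\lambda|\ell|)^2}{\tau}X_{\omega_2}(u).
\end{equation}
Here we used that $(1+a)(1+\tau b)\ge\tau(a+b)$ for $a,b\ge0$.

We now bound the energy of $c$ from below by that of the slices $\psi$. Convexity of $U$ and the first equation in \eqref{eq:slice} give, for almost every $y$,
\[
\int_{\omega_1}\frac12\Gamma\nabla_xc:\nabla_xc+U(c)\ge\int_{\omega_1}\frac12\Gamma\nabla_x\psi:\nabla_x\psi+U(\psi)+(p-\bA V)\cdot(c-\psi).
\]
With $\tilde u:=\ell\cdot(\psi-m)$, we have
\[
\tfrac\lambda2\tilde u^2-\tfrac\lambda2u^2+p\cdot(c-\psi)=\tfrac\lambda2(\tilde u-q)^2-\tfrac\lambda2(u-q)^2 .
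\]
We may therefore replace $U$ by $W$ and drop $p$ in the previous inequality, at the price of subtracting $\frac\lambda2\int_{\omega_1}(u-q)^2$ from its right-hand side. For the long-range term we use $V$ as a test function in the Dirichlet principle on the product:
\[
\frac12\int\bA\nabla\cN(c-m):\nabla\cN(c-m)\ge\int\bA V\cdot(c-m)-\frac12\bA\nabla_xV:\nabla_xV-\frac12\bA\nabla_yV:\nabla_yV .
\]
By \eqref{eq:slice}, $\int_{\omega_1}\bA V\cdot(\psi-m)=\int_{\omega_1}\bA\nabla_xV:\nabla_xV$, and $\nabla_xV$ is the gradient of the Neumann potential of $\psi-m$ on $\omega_1$. Adding the inequalities, we obtain
\[
\cE_0(c;\omega_1\times\omega_2)\ge\int_{\omega_2}\cE_0(\psi(\cdot,y);\omega_1)\d y+\frac{\gamma_*}2\|\nabla_yc\|^2-\frac\lambda2\|u-q\|^2-\frac{\alpha^*}2\|\nabla_yV\|^2 .
\]
The integrand is at least $e(\omega_1)$. Since $t^2/(1+t)^2\le t/4$ for $t\geq0$,
\[
\frac\lambda2\|u-q\|^2\le\frac{\lambda\tau}8\|\nabla_yu\|^2\le\frac{\gamma_*}4\|\nabla_yc\|^2 .
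\]
By \eqref{eq:Vy}, the claim holds with $\beta:=\alpha^*(K_B\lambda|\ell|)^2/(2\tau)$.
\end{proof}

\subsection{Conclusion.} Take $\omega_1=\omega$, $\omega_2=(0,H)$ and $E_c^2:=2\epsilon^*\beta$. Proposition \ref{prop:key} and Lemma \ref{lem:el}(i) give \eqref{eq:main}. If $c(x,z)=\phi(x)$, then $\cG(c)=0$ and $\cE_0(c;\Omega)=H\cE_0(\phi;\omega)$. Hence the value $He(\omega)-\frac12\epsilon(m)E^2|\Omega|$ is attained, and it is attained only by aligned states whose section is a minimizer. This proves Theorem \ref{thm:main}. Theorem \ref{thm:plus} follows in the same way from Lemma \ref{lem:el}(ii), with $\omega_1=(0,H)$, $\omega_2=\omega$ and $(E_c^+)^2:=2\beta/\epsilon_*^3$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Rescaling lengths by $(\sigma/\alpha)^{1/3}$, we may assume $\sigma=\alpha=1$. Let $e_s$ be the minimum of $\cE_s(\cdot;\omega)$. We shall find $\nu=\nu(m)\in(0,1/4]$ such that, for $L\ge\nu^{-1/2}$ and every admissible $\chi$,
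\begin{equation}\label{eq:sharp}
\cE_s(\chi;\Omega)+\nu^{-1}X(\chi)\ge He_s .
\end{equation}
The theorem then holds with $K=3/\nu$. Indeed, Lemma \ref{lem:el}(i) gives $\cG\ge\frac3{2\nu}X(\chi)$, so every ground state has $X(\chi)=0$.

In this section $C$ depends only on $m$, and $f\lesssim g$ means $f\le C|\log\nu|^pg$ for some $C$ and $p$ depending only on $m$. We shall decrease $\nu$ finitely many times, using that $\nu|\log\nu|^p\to0$. The symbols $\Delta$ and $\nabla$ refer to the variable $x\in\omega$.

\subsection{A system of weakly coupled layers.} Let $S:=(1-\nu^{-1}\partial_z^2)^{-1}$ with Neumann conditions on $(0,H)$, and let $\cL:=1-S$. The symbol of $\cL$ is $l=b/(\nu+b)$. For $a\ge0$ and $b>0$,
\[
\frac1{a+\nu l}-\frac1{a+b}=\frac{bl}{(a+b)(a+\nu l)}\le\frac{b}{\nu(a+b)},\qquad\frac l{1+a}\le\frac b{\nu(a+b)} .
\]
Fix $\eta\in(0,\nu]$. It follows that the left-hand side of \eqref{eq:sharp} is at least
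\[
\cF(\chi):=\int_0^H\Per(\chi(\cdot,z);\omega)\d z+\frac12\big((-\Delta+\nu\cL+\eta)^{-1}(\chi-m),\chi-m\big)+\frac12\big(\cL(1-\Delta)^{-1}\chi,\chi\big).
\]

Divide $(0,H)$ into $n$ equal intervals, and let $P_n$ be the orthogonal projection onto functions that are constant on each of them. The operator $S_n:=P_nSP_n$ is represented by a symmetric, positive semidefinite matrix $(S_{ij})$ with non-negative entries and unit row sums. Since $S$ has a bounded kernel, $S_n\to S$ in norm and $\max_iS_{ii}\to0$. Let $\cF_n$ be defined as $\cF$, with $\cL_n:=1-S_n$ in place of $\cL$. We consider it on functions that equal some $\psi_i\in BV(\omega;\{0,1\})$ on the $i$-th interval, without mass constraint.

Given $\chi$, choose in each interval a slice whose perimeter is at most the average over that interval. The resulting functions $\chi^n$ converge to $\chi$ in $L^2$, and $\limsup_n\cF_n(\chi^n)\le\cF(\chi)$. Thus \eqref{eq:sharp} follows once we prove, for all large $n$, that
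\begin{equation}\label{eq:goal}
\min\cF_n\ge He_s-O(\eta),
\end{equation}
where the constant in $O(\eta)$ is independent of $n$ and $\eta$.

Take $n$ so large that $\nu S_{ii}\le\eta$ for all $i$. Let $\psi=(\psi_i)$ minimize $\cF_n$, and define
\[
v:=(-\Delta+\nu\cL_n+\eta)^{-1}(\psi-m),\qquad\rho:=\nu\cL_nv+\eta v,\qquad w:=\cL_n(1-\Delta)^{-1}\psi,\qquad\mu:=v+w .
\]
Then $-\Delta v_i=\psi_i-m-\rho_i$, $|w_i|\le1$ and $|\Delta w_i|\le2$. The operator $T:=(-\Delta+\nu\cL_n+\eta)^{-1}$ satisfies $(-\Delta+\nu+\eta)T=1+\nu S_nT$ and $S_nT\le\eta^{-1}S_n$. Its diagonal entries are therefore bounded by $2(\nu-\Delta)^{-1}$. Replacing the single layer $\psi_i$ by $\psi'$ and setting $\delta:=\psi'-\psi_i$, we find
\begin{equation}\label{eq:min}
\Per(\psi_i;\omega)\le\Per(\psi';\omega)+\int_\omega\mu_i\delta+\frac32\int_\omega\delta\,(\nu-\Delta)^{-1}\delta .
\end{equation}
Separating the frequencies $|k|\le1$ from the others and using $L\ge\nu^{-1/2}$, we also have
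\begin{equation}\label{eq:self}
\int_\omega\delta\,(\nu-\Delta)^{-1}\delta\le\|\delta\|_{L^1}+C|\log\nu|\,\|\delta\|_{L^1}^2 .
\end{equation}

\subsection{Uniform estimates.}
\begin{lem}\label{lem:vbound}
For all $i$ we have $|v_i|\le C|\log\nu|$.
\end{lem}
\begin{proof}
Let $v^*:=\max_{i,x}|v_i(x)|$. Exchanging the two phases if necessary, we may assume $v^*=v_i(0)$ for some $i$. Put $h:=v^*-v_i\ge0$. Then $\rho_i\ge-2\nu h$, so that $(1-\Delta)h\ge m-\psi_i+h/2$. Let $Y$ be the fundamental solution of $1-\Delta$ in $\R^2$, which is positive, square integrable and has unit integral. Since $h(0)=0$,
\[
m+\frac12\int_{\R^2}Yh\le\int_{\R^2}Y\psi_i\le1 .
\]
Choose $R=R(m)$ with $\int_{|x|>R}Y\le m/2$. It follows that $\int_{B_R}\psi_i\ge1/C$ and $\int_{B_R}h\le C$. For small $\nu$ the ball $B_R$ embeds in $\omega$. Using \eqref{eq:min} and \eqref{eq:self} with $\psi':=\psi_i\mathbf 1_{\omega\setminus B_R}$, we get
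\[
v^*\int_{B_R}\psi_i\le2\pi R+\int_{B_R}(h+1)+C|\log\nu|\le C|\log\nu| .\qedhere
\]
\end{proof}

Consequently $|\rho_i|\lesssim\nu$, and for small $\nu$ we have $|\rho_i|\le\frac12\min\{m,1-m\}$. By elliptic regularity, $\|\mu_i\|_{W^{2,4}(B)}\lesssim1$ on every unit ball $B$, and in particular $|\nabla\mu_i|\lesssim1$. On a ball where $\psi_i$ is constant, $\Delta v_i$ has a fixed sign and $|\Delta v_i|\ge1/C$. By Lemma \ref{lem:vbound}, such a ball has radius at most $C|\log\nu|^{1/2}$. We partition $\omega$ into congruent squares $Q$ with side between $|\log\nu|$ and $2|\log\nu|$. For small $\nu$, each $Q$ contains a point of the interface of each $\psi_i$ at distance at least one from $\partial Q$. Define
\[
d_Q(f):=\sup\Big\{\int_Qf\phi:\ \phi\in H^1_0(Q),\ \|\phi\|_{H^1}\le1\Big\},\qquad\text{so that}\qquad\sum_Qd_Q(f)^2\le\|f\|_{-1}^2 .
\]

We use the following regularity theory \cite[Chapters 21, 26 and 28]{Maggi}. Consider the planar sets $F$ with $\Per(F;B)\le\Per(F';B)+|F\triangle F'|$ whenever $F\triangle F'$ is compactly contained in a unit ball $B$. Their boundaries are $C^1$ curves without singular points. They form a compact family in $L^1_{\rm loc}$, and $L^1_{\rm loc}$ convergence within the family implies local $C^1$ convergence of the boundaries. By compactness, each such boundary is a graph of small slope in a square of universal size around each of its points. For the same reason, a second member of the family that is close enough to the first in $H^{-1}$ of the surrounding unit ball, with a universal threshold, is bounded by a nearby graph in that square.

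By \eqref{eq:min}, \eqref{eq:self} and Lemma \ref{lem:vbound}, every set $\{\psi_i=1\}$ belongs to this family after magnification by $C|\log\nu|$. Scaling back, we obtain $r,d_0>0$ with $r^{-1}\lesssim1$ and $d_0^{-1}\lesssim1$ such that the following holds for every $i$ and $Q$.
\begin{enumerate}[(a)]
\item There is a square $\mathcal R\subset Q$, equal to $(-r,r)^2$ in suitable Cartesian coordinates $(s,t)$, in which $\psi_i=\mathbf 1_{\{t<g(s)\}}$ with $|g|\le r/4$ and $|g'|\le1$.
\item If $d_Q(\psi_i-\psi_j)\le d_0$, then $\psi_j=\mathbf 1_{\{t<\tilde g(s)\}}$ in $\mathcal R$, with $|\tilde g|\le r/2$ and $|\tilde g'|\le1$.
\end{enumerate}
We shall repeatedly use the trace inequality
\begin{equation}\label{eq:trace}
\int_{-r}^r\sup_{|t|<r}|\phi(s,t)|^2\d s\lesssim\|\phi\|^2_{H^1(Q)} .
\end{equation}
It shows that the last term in \eqref{eq:min} is of second order when $g$ is varied. Hence, with $F(a):=a/\sqrt{1+a^2}$,
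\begin{equation}\label{eq:EL}
\int_{-r}^rF(g')\zeta'+\mu_i(s,g(s))\,\zeta\d s=0\qquad\forall\,\zeta\in C_c^\infty(-r,r).
\end{equation}
Thus $\|g\|_{C^{2,1}}\lesssim1$, and the same holds for $\tilde g$, with $\mu_j$ in place of $\mu_i$. From now on we fix $\zeta\in C_c^\infty(-r,r)$ with $\int\zeta=1$ and $\|\zeta\|_{C^3}\lesssim1$.

\subsection{Comparison of two layers.} The next estimate takes the place of \eqref{eq:lip}.

\begin{lem}\label{lem:two}
For all $i$ and $j$,
\[
\|v_i-v_j\|\lesssim\|\psi_i-\psi_j\|_{-1}+\|\rho_i-\rho_j\|+\|w_i-w_j\|_{H^1(\omega)} .
\]
\end{lem}
\begin{proof}
Let $\dot\mu:=\mu_i-\mu_j$, and similarly for the other differences. We claim that, on each square,
\begin{equation}\label{eq:cell}
\|\dot\mu\|_{L^2(Q)}\lesssim d_Q(\dot\psi)+\|\nabla\dot\mu\|_{L^2(Q)} .
\end{equation}
If $d_Q(\dot\psi)>d_0$, this follows from $|\dot\mu|\lesssim1$. Otherwise (b) applies. Write $F(g')-F(\tilde g')=k\,(g-\tilde g)'$, where $k:=\int_0^1F'(\vartheta g'+(1-\vartheta)\tilde g')\d\vartheta$ satisfies $\|k\|_{C^{1,1}}\lesssim1$. Subtracting the two equations \eqref{eq:EL} and integrating by parts, we obtain
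\[
\int_{-r}^r\dot\mu(s,g(s))\,\zeta\d s=\int_{\mathcal R}\phi\,\dot\psi,\qquad\phi(s,t):=\zeta_0(t)\big[(k\zeta')'(s)-\zeta(s)\,\partial_t\mu_j(s,t)\big].
\]
Here $\zeta_0\in C_c^\infty(-r,r)$ is a cut-off function equal to one on $[-r/2,r/2]$. We have $\phi\in H^1_0(Q)$ and $\|\phi\|_{H^1}\lesssim1$, so the left-hand side is $\lesssim d_Q(\dot\psi)$ in absolute value. By \eqref{eq:trace} and the Poincar\'e inequality, it differs from the mean of $\dot\mu$ over $Q$ by $\lesssim\|\nabla\dot\mu\|_{L^2(Q)}$. This gives \eqref{eq:cell}.

Squaring \eqref{eq:cell} and summing over $Q$, we get
\[
\|\dot v\|^2_{H^1}\lesssim\|\dot\psi\|_{-1}^2+\|\dot w\|_{H^1}^2+\|\nabla\dot v\|^2 .
\]
Moreover, $\|\nabla\dot v\|^2=\int_\omega\dot v(\dot\psi-\dot\rho)\le\|\dot v\|_{H^1}(\|\dot\psi\|_{-1}+\|\dot\rho\|)$. The Young inequality concludes the proof.
\end{proof}

\subsection{Restoring neutrality.} We now turn each layer into a competitor for $e_s$.

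\begin{lem}\label{lem:neutral}
For every $i$,
\[
e_s-\Per(\psi_i;\omega)-\frac12\|\nabla v_i\|^2-\int_\omega v_i\rho_i\lesssim\|\rho_i\|^2+\|w_i\|_{H^1(\omega)}\|\rho_i\| .
\]
\end{lem}
\begin{proof}
For each $Q$ put $\tau_Q:=-\int_Q\rho_i$, so that $|\tau_Q|\lesssim\nu$ and $\sum_Q\tau_Q^2\lesssim\|\rho_i\|^2$. Define $\psi'$ by replacing $g$ with $g+\tau_Q\zeta$ in the square $\mathcal R\subset Q$. For small $\nu$ the new graph stays in $\mathcal R$. Let $\delta:=\psi'-\psi_i$. By \eqref{eq:EL} and the Lipschitz bound on $\mu_i$,
\[
\Per(\psi';\omega)-\Per(\psi_i;\omega)+\int_\omega\mu_i\delta\lesssim\sum_Q\tau_Q^2\lesssim\|\rho_i\|^2 .
\]
By \eqref{eq:trace}, $|\int_Q\phi\,\delta|\lesssim|\tau_Q|\,\|\phi\|_{H^1(Q)}$ for every $\phi\in H^1(Q)$. Hence $|\int_\omega w_i\delta|\lesssim\|w_i\|_{H^1}\|\rho_i\|$. Since $\delta+\rho_i$ has zero mean on every $Q$, the Poincar\'e inequality on the squares also gives $\|\nabla\cN(\delta+\rho_i)\|\lesssim\|\rho_i\|$.

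Finally, $\psi'-m=-\Delta v_i+\delta+\rho_i$. Thus $\psi'$ has mean $m$, and
\[
e_s\le\cE_s(\psi';\omega)=\Per(\psi';\omega)+\frac12\|\nabla v_i\|^2+\int_\omega v_i(\delta+\rho_i)+\frac12\|\nabla\cN(\delta+\rho_i)\|^2 .
\]
Writing $v_i\delta=\mu_i\delta-w_i\delta$ and inserting the three estimates, we obtain the claim.
\end{proof}

\subsection{Conclusion.} Norms and scalar products now refer to $\Omega$. Set
\[
\cD:=\big(\cL_n(1-\Delta)^{-1}\psi,\psi\big)=\frac H{2n}\sum_{i,j}S_{ij}\|\psi_i-\psi_j\|_{-1}^2,\qquad\mathcal I:=(\cL_nv,v)=\frac H{2n}\sum_{i,j}S_{ij}\|v_i-v_j\|^2_{L^2(\omega)} .
\]
Since $0\le\cL_n\le1$ and $v$ is bounded independently of $n$ and $\eta$, we have
\[
\|w\|^2+\|\nabla w\|^2\le\cD,\qquad(v,\rho)=\nu\mathcal I+O(\eta),\qquad\|\rho\|^2\le2\nu^2\mathcal I+O(\eta).
\]
Squaring the estimate of Lemma \ref{lem:two} and summing with the weights $S_{ij}$ gives $\mathcal I\lesssim\cD+\|\rho\|^2$. For small $\nu$ this implies $\mathcal I\lesssim\cD+O(\eta)$. On the other hand,
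\[
\cF_n(\psi)=\frac Hn\sum_i\Per(\psi_i;\omega)+\frac12\|\nabla v\|^2+\frac12(v,\rho)+\frac12\cD .
\]
Summing the estimate of Lemma \ref{lem:neutral} over $i$ and using the Young inequality, we arrive at
\[
He_s-\cF_n(\psi)+\frac14\cD\lesssim(v,\rho)+\|\rho\|^2\lesssim\nu\,\cD+O(\eta).
\]
If $\nu$ is small enough, depending only on $m$, the term $\nu\cD$ is absorbed by the left-hand side. This proves \eqref{eq:goal}, and \eqref{eq:sharp} follows as $n\to\infty$ and then $\eta\to0$.\qed

\section{Proof of Theorem \ref{thm:dyn}}\label{sec:dyn}
For $g\in H^1(\Omega;T\Sigma)$ with zero mean, let
\[
\cQ(g):=\int_\Omega\Gamma\nabla g:\nabla g+\bA\nabla\cN g:\nabla\cN g-\lambda(\ell\cdot g)^2 .
\]
Up to an additive constant,
\begin{equation}\label{eq:split}
\cE^-(c)=\frac12\cQ(c-m)+\int_\Omega U(c)+\cG(c),
\end{equation}
and the last two terms are convex. Since $\|g\|^2\le\|\nabla g\|\,\|\nabla\cN g\|$, we have $\cQ(g)\ge-C\|g\|_*^2$. Extend $\cE^-$ by $+\infty$ outside $\cA(\Omega)$. Its sublevel sets are bounded in $H^1$, so it is lower semicontinuous on $m+\mathcal H$, and it becomes convex after adding a multiple of $\|\cdot-m\|_*^2$. The gradient flow of such a functional has a unique solution in $H^1_{\rm loc}([0,\infty))$ for every datum of finite energy \cite[Theorem 3.6 and Proposition 3.12]{Brezis}. This proves the first assertion.

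Apply Definition \ref{def:sol} to $c+\vartheta(\phi-c)$, use \eqref{eq:split} and let $\vartheta\to0^+$. For almost every $t$ we get
\[
\cE^-(\phi)\ge\cE^-(c)-(\partial_tc,\phi-c)_*+\frac12\cQ(\phi-c)\qquad\forall\,\phi\in\cA(\Omega).
\]
We choose $\phi=\langle c\rangle$. Averaging in $z$ is orthogonal both for $(\cdot,\cdot)_*$ and for $\cQ$. By the Jensen inequality and $\cG(\langle c\rangle)=0$, we have $\cE^-(c)-\cE^-(\langle c\rangle)\ge\frac12\cQ(c^\sharp)+\cG(c)$. Therefore
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|c^\sharp\|_*^2+\cQ(c^\sharp)+\cG(c)\le0 .
\]
With $u:=\ell\cdot(c-m)$, Lemma \ref{lem:el}(i) yields
\[
\cQ(c^\sharp)+\cG(c)\ge\frac{\gamma_*}2\|\nabla c^\sharp\|^2+\alpha_*M_*\|c^\sharp\|_*^2+\sum_{j\ge0,\,k\ge1}\Big[\frac{\gamma_*(a_j+b_k)}{2|\ell|^2}+\frac{E^2}{2\epsilon^*}\frac{b_k}{a_j+b_k}-\lambda\Big]u_{jk}^2 .
\]
The first two terms in the bracket add up to at least $|E|\,|\ell|^{-1}\sqrt{\gamma_*b_k/\epsilon^*}$, and $b_k\ge\pi^2/H^2$. Under \eqref{eq:Edyn} the bracket is thus non-negative, and
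\[
\frac{\mathrm d}{\mathrm dt}\|c^\sharp\|_*^2+2\alpha_*M_*\|c^\sharp\|_*^2+\gamma_*\|\nabla c^\sharp\|^2\le0 .
\]
Integration in time completes the proof.\qed

\section{Proof of Proposition \ref{prop:opt}}\label{sec:opt}
\subsection{Weak fields and small volume fractions.} The proof of (i) exploits the logarithmic cost of planar configurations, cf.\ \cite{Choksi,CO}. Let $\sigma=\alpha=1$, and let $m$ be small. Divide $\Omega$ into cubes of side $l\in[m^{-1/3},2m^{-1/3}]$, and place at the centre of each a ball of volume $ml^3\in[1,8]$. Call the resulting function $\chi$. Each cube is neutral. By the scale-invariant Sobolev--Poincar\'e inequality, it contributes at most $C\|\chi-m\|^2_{L^{6/5}}\le C$ to the long-range energy. Moreover $\cG\le\frac{k_0}2\|\chi-m\|^2$ by Lemma \ref{lem:el}. Hence $\cE_s(\chi;\Omega)+\cG\le C_1m|\Omega|$, with $C_1$ depending only on $k_0$.

If some ground state were aligned, its section $\psi$ would satisfy $\cE_s(\psi;\omega)\le C_1mL^2$. The autocorrelation of $\psi$ then obeys
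\[
R(y):=L^{-2}\int_\omega\psi(x)\psi(x+y)\d x\ge m-C_1m|y| .
\]
The fundamental solution of $m-\Delta$ in $\R^2$ is $Y_m(y)=\int_0^\infty(4\pi t)^{-1}e^{-mt-|y|^2/4t}\d t$, and $Y_m\ge|\log m|/C$ on the unit disc. In terms of the normalized Fourier coefficients $\hat\psi_k$, we get
\[
2C_1m\ge\sum_{k\ne0}\frac{|\hat\psi_k|^2}{|k|^2}\ge\sum_k\frac{|\hat\psi_k|^2}{|k|^2+m}-m=\int_{\R^2}Y_mR-m\ge\frac{m|\log m|}{C_2}-m,
\]
where $C_2$ depends only on $C_1$. This is impossible for small $m$.

\subsection{Thin cylinders.} For (ii), choose $H$ with $(\pi/H)^4=\bA\zeta\cdot\zeta/(\Gamma\zeta\cdot\zeta)$, and let $c:=m+t\zeta\cos(\pi z/H)$. By Lemma \ref{lem:el}(i), $\cE^-(c)-\cE^-(m)$ is at most $t^2|\Omega|/4$ times the negative quantity in the statement, up to $o(t^2)$. Hence the constant state $m$ is not a ground state. Now take for $\omega$ a square so small that $\gamma_*a_1\ge\max_{\Gs}|D^2I|$. The Poincar\'e inequality and convexity of the entropy show that $m$ has the least energy among aligned states. Therefore no ground state is aligned.

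\subsection{Stationary states in thick samples.} For (iii), take $N=2$, $\gamma_i=\frac12$, $\theta_i=1$, $I(s)=4s_1s_2$, $\bA=\frac12\mathrm{Id}$, $m=(\frac12,\frac12)$ and $\omega=(0,\pi)\times(0,1)$. In terms of $\varphi:=c_1-\frac12$,
\[
\cE_0=\int\frac12|\nabla\varphi|^2+W_0(\varphi)+\frac12|\nabla\cN\varphi|^2,\qquad W_0'(0)=0,\quad W_0''\ge W_0''(0)=-4 .
\]
The energy $\cE^-$ is invariant under the map $\iota(x_1,x_2,z):=(\pi-x_1,x_2,H-z)$. Let $c$ minimize $\cE^-$ among $\iota$-invariant states. For any $\phi\in\cA(\Omega)$, the semiconvexity established in Section \ref{sec:dyn} gives
\[
\cE^-(c)\le\cE^-\Big(\frac{\phi+\phi\circ\iota}2\Big)\le\cE^-(\phi)+C\|\phi-\phi\circ\iota\|_*^2\le\cE^-(\phi)+4C\|\phi-c\|_*^2 .
\]
Thus $c$ is a stationary solution.

An aligned $\iota$-invariant $\varphi$ contains only modes with eigenvalue at least $4$, so its energy is at least $\cE^-(m)$. The function $\varphi=t\cos x_1\cos(\pi z/H)$ is $\iota$-invariant too. With $b:=\pi^2/H^2$, its energy exceeds $\cE^-(m)$ by at most
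\[
\frac12\Big[-2+b\Big(1+\frac{(\epsilon_1-\epsilon_2)^2E^2}{\epsilon_*}\Big)\Big]\|\varphi\|^2+o(t^2).
\]
This is negative for small $t$ when $H\ge C(1+|E|)$, and then $c$ is not aligned.\qed

\appendix
\section{On an auxiliary convex problem}\label{app}
Throughout, $D$ is a bounded Lipschitz domain and \ref{A1}--\ref{A4} hold. What matters is that no constant depends on $D$. The first lemma is a separation property of the type proved in \cite{GGPS}.

\begin{lem}\label{lem:sep}
For every $B>0$ there is $\delta_0>0$, depending only on $B$ and the material, with the following property. If $g\in L^\infty(D;T\Sigma)$ and $|g|\le B$, then the minimizer $\psi$ of
\[
\int_D\frac12\Gamma\nabla\psi:\nabla\psi+U(\psi)-g\cdot\psi
\]
in $H^1(D;\Gs)$ satisfies $\psi_i\ge\delta_0$ for all $i$. It solves $\mathbf P[-\Gamma\Delta\psi+DU(\psi)]=g$ weakly, with Neumann conditions.
\end{lem}
\begin{proof}
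For small $\delta>0$ let $T_\delta(r):=\min\{1,\max\{r,\delta\}\}$. In $U$, replace $r\log r$ by the convex function on $\R$ that agrees with it on $[\delta,1]$ and has derivative $1+\log T_\delta$. Replace the smooth part of $U$ by a compactly supported $C^2$ function that agrees with it near $\Gs$. On $\Sigma$ we have $|s|\le1+2\sum_i(s_i)_-$, so for small $\delta$ the modified functional is coercive on $H^1(D;\Sigma)$. Let $\psi$ be a minimizer, and set
\[
h_i:=-\theta_i\log T_\delta(\psi_i)\ge0,\qquad h^*:=\max_i\|h_i\|_{L^\infty},\qquad\pi_i:=\gamma_i^{-1}\Big/\sum_j\gamma_j^{-1},\qquad\pi_*:=\min_i\pi_i .
\]
Testing the Euler--Lagrange equation with $\varphi\,(e_i-\sum_j\pi_je_j)$, where $\varphi\in H^1(D)$, gives
\[
\gamma_i\int_D\nabla\psi_i\cdot\nabla\varphi=\int_D\Big(h_i-\sum_j\pi_jh_j+f_i\Big)\varphi,\qquad|f_i|\le B_1,
\]
with $B_1$ depending only on $B$ and the material. At each point some $\psi_j$ is at least $1/N$. The bracket is therefore at least $h_i-(1-\pi_*)h^*-B_2$, where $B_2:=B_1+\theta^*\log N$.

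Suppose that $\pi_*h^*>B_2$. Choose $i$ with $\|h_i\|_{L^\infty}=h^*$, and a number $h'$ with $(1-\pi_*)h^*+B_2<h'<h^*$. The function $\varphi:=(e^{-h'/\theta_i}-\psi_i)_+$ is positive exactly where $h_i>h'$, which is a set of positive measure. For this $\varphi$ the left-hand side above is non-positive and the right-hand side is positive, a contradiction. Hence $T_\delta(\psi_i)\ge\delta_0:=\exp(-B_2/(\pi_*\theta_*))$.

If $\delta<\delta_0$, then $\psi_i\ge\delta_0$, so $\psi$ solves the unmodified equation. By strict convexity, it is the minimizer in $H^1(D;\Gs)$.
\end{proof}

\begin{prop}\label{prop:aux}
Let $B>0$. For every $p\in L^\infty(D;T\Sigma)$ with $|p|\le B$ there is a unique pair $\psi\in\cA(D)$, $V\in H^1\cap L^\infty(D;T\Sigma)$, with $\psi$ bounded away from the boundary of $\Gs$, that solves
\begin{equation}\label{eq:aux}
\mathbf P\big[-\Gamma\Delta\psi+DU(\psi)\big]+\bA V=p,\qquad-\Delta V=\psi-m
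\end{equation}
weakly, with Neumann conditions. There is $K_B$, depending only on $B$ and the material, such that the solutions for two such data satisfy
\begin{equation}\label{eq:lip}
\|V_1-V_2\|_{H^1(D)}\le K_B\|p_1-p_2\|_{-1}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Existence.} Consider the convex functional
\[
\mathcal J(\psi):=\int_D\frac12\Gamma\nabla\psi:\nabla\psi+U(\psi)-p\cdot\psi+\frac12\bA\nabla\cN(\psi-\overline\psi):\nabla\cN(\psi-\overline\psi)
\]
on $H^1(D;\Gs)$, and let $\psi$ minimize it in $\cA(D)$. The minimum of $\mathcal J$ under the constraint $\overline\psi=m'$ is a finite convex function of $m'\in\Gs$, so it has a subgradient at the interior point $m$. Hence there is $\mu\in T\Sigma$ such that $\psi$ minimizes $\mathcal J(\psi)-\int\mu\cdot\psi$ without constraint on the mean. Put $V:=\cN(\psi-m)-\bA^{-1}\mu$. Since $\psi$ is bounded, so is $V$, by the De Giorgi--Stampacchia estimate for the Neumann problem. Linearizing the nonlocal term, we see that $\psi$ is the minimizer of Lemma \ref{lem:sep} with $g=p-\bA V$. This gives a solution, so far with bounds that may depend on $D$.

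\emph{A uniform bound on $V$.} Take any solution. Let $\xi:=\psi-m$ and $b:=\mathbf PDU(\psi)$, and let $\Gamma_0$ be the restriction of $\mathbf P\Gamma$ to $T\Sigma$. Then $-\Delta V=\xi$ and $-\Gamma_0\Delta\xi=p-\bA V-b$. The ball of radius $m_*$ around $m$ in $\Sigma$ lies in $\Gs$. Convexity of $U$ therefore gives $b\cdot\xi\ge m_*|b|-C$. Define
\[
\Xi(V,\xi):=\frac12\bA V\cdot V+\frac12\Gamma_0\xi\cdot\xi+\eta\,\Gamma_0\xi\cdot\Theta(V),\qquad\Theta(V):=\frac V{\sqrt{1+|V|^2}} .
\]
The map $\Theta$ has bounded first and second derivatives. We can thus fix a material constant $\eta\in(0,m_*]$ for which $\Xi$ is convex on $\{|\xi|\le2\}$.

Let $Z:=\Xi(V,\xi)$, and test the equations for $V$ and $\xi$ with $\varphi\,D\Xi(V,\xi)$, where $0\le\varphi\in H^1\cap L^\infty$. By convexity, $\int\nabla Z\cdot\nabla\varphi\le\int f\varphi$, where
\begin{align*}
f&:=\bA V\cdot\xi+\eta\,\Gamma_0\xi\cdot D\Theta(V)\xi+\big(\xi+\eta\Theta(V)\big)\cdot(p-\bA V-b)\\
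&\le C-(b\cdot\xi-\eta|b|)-\eta\,\bA V\cdot\Theta(V)\le C-\eta\alpha_*|V| .
\end{align*}
Since $|Z-\frac12\bA V\cdot V|\le C$, there is $Z_0$, depending only on $B$ and the material, such that $f\le-1$ where $Z>Z_0$. The choice $\varphi=(Z-Z_0)_+$ gives $Z\le Z_0$, and hence $|V|\le C$. By Lemma \ref{lem:sep}, $\psi_i\ge\delta_0$ with a constant $\delta_0$ independent of $D$.

\emph{Lipschitz dependence.} Denote the differences of two solutions by a dot. The uniform separation and \ref{A4} give $|\dot b|\le C|\dot\psi|$ and $\dot b\cdot\dot\psi\ge\kappa|\dot\psi|^2$. Testing the difference of the first equations in \eqref{eq:aux} with $\dot\psi=-\Delta\dot V$, we obtain
\[
\gamma_*\|\nabla\dot\psi\|^2+\kappa\|\dot\psi\|^2+\alpha_*\|\nabla\dot V\|^2\le\|\dot p\|_{-1}\|\dot\psi\|_{H^1}.
\]
Thus $\|\dot\psi\|_{H^1}+\|\nabla\dot V\|\le C\|\dot p\|_{-1}$. Testing with $\dot V$ instead gives
\[
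\alpha_*\|\dot V\|^2\le\|\dot p\|_{-1}\|\dot V\|_{H^1}+\gamma^*\|\nabla\dot\psi\|\,\|\nabla\dot V\|+C\|\dot\psi\|\,\|\dot V\| .
\]
These estimates imply \eqref{eq:lip} and uniqueness.
\end{proof}

\end{document}
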